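\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{thmtools}
\usepackage[capitalize]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\f}{\mathbf f}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\rk}{rk}

\title{$K_{s,T}$-free bipartite graphs with many copies of $K_{t,t}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For all fixed $2\le s<t$ and every large enough constant $T$, we show that the maximum number of copies of $K_{t,t}$ in a $K_{s,T}$-free bipartite graph with parts of sizes $m$ and $n\ge m^{s/2}$ is $\Theta(m^s)$. This answers an unbalanced, large-$T$ form of a question of Pohoata, Tidor, and Yu for every $s$. The same construction settles a one-sided form of the question in balanced graphs when $t>2^{s-2}$. It also shows that
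\[
\ex\bigl(n,K^{(r)}_{t,\ldots,t},K^{(r)}_{2,\ldots,2,T}\bigr)=\Theta(n^{2r-2})
\]
in every uniformity $r$.
\end{abstract}

\maketitle

\section{Introduction}

Following Alon and Shikhelman~\cite{AS16}, write $\ex(n,H,F)$ for the largest number of copies of $H$ that an $F$-free graph on $n$ vertices can contain. Write $\ex(m,n,H,F)$ for the same maximum taken over bipartite graphs with parts of sizes $m$ and $n$. In this definition $F$ is forbidden in both orientations.

Pohoata, Tidor, and Yu~\cite{PTY26} proved that $\ex(n,K_{t,t},K_{2,t+1})=\Theta(n^2)$ for $t\ge3$. They asked whether the counting bound $\ex(n,K_{t,t},K_{s,t+1})=O(n^s)$ is tight for all $s<t$, and showed that their construction cannot work for $s\ge4$. We prove that the counting bound is attained for every $s$, provided that the two parts may have different sizes and $t+1$ is replaced by a large constant.

\begin{theorem}\label{thm:main}
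For all integers $2\le s<t$ and every sufficiently large fixed $T$,
\[
\ex(m,n,K_{t,t},K_{s,T})=\Theta(m^s)\qquad\text{whenever } n\ge m^{s/2}.
\]
More generally, this holds whenever $n\ge m^{s/k}$, where
\[
k=1+\left\lceil\frac{\log s}{\log(4t/s)}\right\rceil .
\]
\end{theorem}

Thus for $t=O(s)$ it is enough to have $n\ge m^{O(s/\log s)}$. For small parameters the proof comes closer to the balanced case. It needs only $n\ge m^{4/3}$ when $s=4$ and $t\le9$, and only $n\ge m^{5/4}$ when $s=5$ and $t\le8$.

In the Zarankiewicz problem it is customary to forbid a biclique in one orientation only. Here some condition on the other side is needed, since $K_{n,t}$ contains $\binom nt$ copies of $K_{t,t}$. If we exclude just this example, then the counting bound is attained by balanced graphs.

\begin{theorem}\label{thm:one-sided}
Fix $s\ge2$ and $t>\max\{s,2^{s-2}\}$, and let $T$ be a sufficiently large constant. Consider bipartite graphs on $X\sqcup Y$, with $|X|=|Y|=n$, in which any $s$ vertices of $X$, and any $t$ vertices of $Y$, have fewer than $T$ common neighbors. The maximum number of copies of $K_{t,t}$ in such a graph is $\Theta(n^s)$.
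\end{theorem}

Our third result concerns $r$-uniform hypergraphs, with no restriction on the host other than the forbidden subhypergraph. Let $K^{(r)}_{a_1,\ldots,a_r}$ be the complete $r$-partite $r$-graph with parts of sizes $a_1,\ldots,a_r$.

\begin{theorem}\label{thm:hyper}
Let $r\ge2$. Suppose that $s=2$ and $t\ge3$, or that $s=3$ and $t=4$. Then for every sufficiently large fixed $T$,
\[
\ex\bigl(n,K^{(r)}_{t,\ldots,t},K^{(r)}_{s,\ldots,s,T}\bigr)=\Theta\bigl(n^{s(r-1)}\bigr).
\]
\end{theorem}

These results do not settle the question of~\cite{PTY26} as it was posed. For $s\ge4$, the problem with balanced parts and both orientations forbidden remains open, even for large $T$.

The closest earlier result is due to Janzer, Longbrake, and Yepremyan~\cite{JLY26}. They proved that $\ex(n,K_{a,b},K_{s,T})=\Theta(n^s)$ for $s\in\{2,3\}$, $s<a\le b$, and large $T$. The value of $T$ needed for $s=3$ was lowered in~\cite{HHW26,WYZ26}. For $s=2$ and $t$ a prime power, Taranchuk~\cite{Tar26} found the leading constant for infinitely many $n$. The case $a=s$ was determined for large $T$ by Ma, Yuan, and Zhang~\cite{MYZ18}.

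The upper bounds in our theorems follow from the usual argument. Let $A\subseteq X$ and $B\subseteq Y$ span a copy of $K_{t,t}$. Once $s$ vertices of $A$ are chosen, $B$ lies in their common neighborhood, so there are at most $2^T$ options for $B$. The set $A$ lies in the common neighborhood of $B$, which leaves at most $2^T$ options for $A$. This gives at most $4^T|X|^s$ copies in both \cref{thm:main} and \cref{thm:one-sided}. For \cref{thm:hyper}, choose $s$ vertices from each of the first $r-1$ parts of a copy. There are then at most $2^T$ options for the last part, and after that at most $2^T$ options for each other part.

A matching lower bound in \cref{thm:main} is trivial for $n\ge m^s$. One takes $\Omega(m^s)$ subsets of $X$ of size $t$, any two sharing fewer than $s$ vertices, and gives each subset $t$ private neighbors. The difficulty is to make many copies share each vertex of $Y$. The point-hyperplane incidence graphs of~\cite{PTY26,JLY26} do this for $s\le3$. However, even for $n=m^{s/2}$, their direct analogue needs $\Omega(q^2)$ points in $\F_q^{s+1}$ of which any $s$ are affinely independent. The Hamming bound (see~\cite{ST24}) excludes this for $s\ge8$.

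We use two fields instead, a large field $\F_q$ and a subfield $\F_p$ of constant size. Roughly speaking, $X=\F_q^k$ and $Y=\F_q^s$, and $x$ is adjacent to $y$ when
\[
\sum_{l=1}^s\sum_{j=0}^{J-1}\mathbf P_{lj}(x)\,y_l^{p^j}=0,
\]
where the $\mathbf P_{lj}$ are random polynomials of bounded degree. This equation is $\F_p$-linear in $y$, so a vertex $x$ adjacent to $k$ vectors is adjacent to their whole $\F_p$-span. That supplies the copies of $K_{t,t}$. At the same time, the $sJ$ monomials $y_l^{p^j}$ are linearly independent over $\F_q$. The graph is therefore an incidence graph in a dimension that we may take as large as we like, and the Hamming bound is no obstacle.

The analysis follows the random algebraic method of Bukh~\cite{Buk15}. The polynomials above are linearized polynomials in the sense of Ore~\cite{Ore33}. The fact that a multilinear equation turns a box into a product of lines was used by Conlon, Pohoata, and Zakharov~\cite{CPZ21}, who worked over $\F_q$ and then deleted these products. Taranchuk's construction~\cite{Tar26} also takes place in a fixed characteristic depending on $t$.

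\section{Bicliques from linearity over a subfield}\label{sec:construction}

Throughout, $p$ is a fixed prime power and $q$ is a large power of $p$. Implied constants may depend on all fixed parameters, but not on $q$.

We work with spaces $V=\F_q^d$, each of which is declared to be either \emph{free} or \emph{linear}. The \emph{rank} of a set $A\subseteq V$ is
\[
\rk A=\begin{cases}|A|&\text{if $V$ is free},\\ \dim_{\F_p}\operatorname{span}_{\F_p}A&\text{if $V$ is linear}.\end{cases}
\]
The following proposition, proved in \cref{sec:random}, is the source of all our constructions.

\begin{proposition}\label{prop:random}
Let $r\ge2$ and $k_1,\ldots,k_r,M\ge1$ be integers. Put $K=k_1\cdots k_r$, $d_i=K/k_i$, and $V_i=\F_q^{d_i}$, and declare each $V_i$ to be free or linear. There is a constant $T_0$ such that, for all large $q$, there is a random function $\f\colon V_1\times\cdots\times V_r\to\F_q$ with the following properties.
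\begin{enumerate}
\item[(i)] If $A_i\subseteq V_i$ are nonempty sets of rank at most $M$, then
\[
\Pr(\f\text{ vanishes on }A_1\times\cdots\times A_r)=q^{-\prod_i\rk A_i}.
\]
\item[(ii)] With probability at least $1-q^{-M}$, the following holds for every $i$ and all sets $A_j\subseteq V_j$ $(j\ne i)$ with $\rk A_j\ge k_j$. There are fewer than $T_0$ points $v\in V_i$ such that $\f$ vanishes on
\[
A_1\times\cdots\times A_{i-1}\times\{v\}\times A_{i+1}\times\cdots\times A_r.
\]
\end{enumerate}
\end{proposition}

In a linear space $\F_q^d$ we use only the vertices of an affine hyperplane
\[
H=\{y\in\F_q^d:\lambda(y)=1\},
\]
where $\lambda\colon\F_q^d\to\F_p$ is a nonzero $\F_p$-linear map. A \emph{flat of rank $k$} is a nonempty set of the form $U\cap H$, where $U$ is a $k$-dimensional $\F_p$-subspace. Such a flat spans $U$ and has exactly $p^{k-1}$ points. We need two facts, for fixed $k\ge2$.
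\begin{enumerate}
\item[(a)] Any set of more than $p^{k-2}$ points of $H$ has rank at least $k$.
\item[(b)] The number of flats of rank $k$ is $\Omega(q^{dk})$, and is at most $q^{dk}$.
\end{enumerate}
Fact (a) holds because a subset of $H$ of rank $j$ lies in a flat with $p^{j-1}$ points. For (b), note that $H$ contains $(1-o(1))(q^d/p)^k$ linearly independent $k$-tuples. Each lies in exactly one flat of rank $k$, and each such flat contains between $1$ and $p^{k(k-1)}$ of them.

We now construct the graphs.

\begin{proposition}\label{prop:graph}
Let $s,k\ge2$ and $w,t\ge1$ be integers with
\[
wp^{k-2}<t\le wp^{k-1}.
\]
There is a constant $T$ such that, for all large $q$, there is a bipartite graph on $X\sqcup Y$ with $|X|=q^k$ and $|Y|\le wq^s$ in which
\begin{enumerate}
\item[(1)] any $s$ vertices of $X$ have fewer than $T$ common neighbors,
\item[(2)] any $wp^{k-2}+1$ vertices of $Y$ have fewer than $T$ common neighbors, and
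\item[(3)] there are $\Omega(q^{sk})$ copies of $K_{t,t}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply \cref{prop:random} with $r=2$, $(k_1,k_2)=(s,k)$, and $M=kt+sk$. Declare $V_1=\F_q^k$ to be free and $V_2=\F_q^s$ to be linear. Let $X=V_1$ and $Y=H\times\{1,\ldots,w\}$, where $H\subseteq V_2$ is as above. Join $x\in X$ to $(y,j)\in Y$ when $\f(x,y)=0$.

Suppose that the event in \cref{prop:random}(ii) occurs. Any $s$ vertices of $X$ form a set of rank $s$, so they have fewer than $wT_0$ common neighbors. Any $wp^{k-2}+1$ vertices of $Y$ project onto more than $p^{k-2}$ points of $H$. By (a) these points have rank at least $k$, so the vertices have fewer than $T_0$ common neighbors. Hence (1) and (2) hold with $T=wT_0$.

Let $\mathbf Z$ count the pairs $(A,B)$ in which $A\subseteq X$ has size $t$, the set $B\subseteq H$ is a flat of rank $k$, and $\f$ vanishes on $A\times B$. By (b) and \cref{prop:random}(i),
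\[
\E\mathbf Z=\binom{q^k}{t}\cdot\Omega(q^{sk})\cdot q^{-tk}=\Omega(q^{sk}).
\]
We always have $\mathbf Z\le q^M$, so the outcomes in which (ii) fails contribute at most $1$ to this expectation. We may therefore fix an outcome in which (ii) holds and $\mathbf Z=\Omega(q^{sk})$.

For each pair $(A,B)$ counted by $\mathbf Z$, choose $t$ of the $wp^{k-1}$ vertices of $B\times\{1,\ldots,w\}$. Together with $A$ they span a copy of $K_{t,t}$. Since $t>wp^{k-2}$, fact (a) shows that the projections of the chosen vertices have rank $k$, so they determine $B$. Distinct pairs therefore give distinct copies, which proves (3).
\end{proof}

\begin{proof}[Proof of \cref{thm:main}]
Let $k$ be as in the statement. Since $4t/s>4$, we have $2\le k\le s$. In particular the second assertion of the theorem implies the first.

Let $p$ be the power of $2$ with $2t/s\le p<4t/s$. The definition of $k$ gives $p^{k-2}<s$. Let $w\ge1$ be the largest integer with $wp^{k-2}<s$. Then $2wp^{k-2}\ge(w+1)p^{k-2}\ge s$, so $wp^{k-1}\ge sp/2\ge t$. Thus
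\begin{equation}\label{eq:parameters}
wp^{k-2}<s<t\le wp^{k-1}.
\end{equation}

Given a large $m$ and $n\ge m^{s/k}$, let $q$ be the largest power of $p$ with $wq^k\le m$. Then $q^k=\Omega(m)$ and $wq^s\le(wq^k)^{s/k}\le n$. By \eqref{eq:parameters}, the graph of \cref{prop:graph} contains no $K_{s,T}$ in either orientation. It has $\Omega(q^{sk})=\Omega(m^s)$ copies of $K_{t,t}$. Adding isolated vertices brings its parts to sizes $m$ and $n$.
\end{proof}

This argument applies to any $k\le s$, prime power $p$, and integer $w$ satisfying \eqref{eq:parameters}. The choices $(k,p,w)=(3,3,1)$ and $(4,2,1)$ give the statements about $s=4$ and $s=5$ made in the introduction.

\begin{proof}[Proof of \cref{thm:one-sided}]
Take $k=s$, $p=2$, and $w=\lceil t/2^{s-1}\rceil$, so that $t\le w2^{s-1}$. We also have $w2^{s-2}<t$. For $w=1$ this is the hypothesis on $t$, and for $w\ge2$ it follows from $t>(w-1)2^{s-1}\ge w2^{s-2}$.

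Let $q$ be the largest power of $2$ with $wq^s\le n$. The graph of \cref{prop:graph} has at most $n$ vertices in each part and satisfies both codegree conditions. It contains $\Omega(q^{s^2})=\Omega(n^s)$ copies of $K_{t,t}$.
\end{proof}

For hypergraphs we declare every space to be linear.

\begin{proof}[Proof of \cref{thm:hyper}]
If $s=2$, let $p\ge t$ be any prime power. If $s=3$ and $t=4$, let $p=2$. In both cases
\[
p^{s-2}<s<t\le p^{s-1}.
\]
Put $d=s^{r-1}$, and let $q$ be the largest power of $p$ with $rq^d\le n$. Apply \cref{prop:random} with $k_1=\cdots=k_r=s$ and $M=rsd$, where each $V_i=\F_q^d$ is linear. Let $G$ be the $r$-partite $r$-graph whose parts are disjoint copies $H_1,\ldots,H_r$ of $H$, and whose edges are the zeros of $\f$ in $H_1\times\cdots\times H_r$. It has at most $n$ vertices.

Suppose that (ii) holds and that $G$ contains a copy of $K^{(r)}_{s,\ldots,s,T}$. Two vertices in the same part of the copy extend a common $(r-1)$-set to edges, so they lie in the same $H_i$. The $r$ parts of the copy therefore lie in $r$ different sets $H_i$. By (a), each part of size $s$ has rank $s$. Now (ii) gives $T<T_0$. Hence $G$ has no such copy when $T\ge T_0$.

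Let $\mathbf Z$ count the tuples $(B_1,\ldots,B_r)$ of flats $B_i\subseteq H_i$ of rank $s$ such that $\f$ vanishes on $B_1\times\cdots\times B_r$. Since $s^r=sd$, fact (b) and \cref{prop:random}(i) give
\[
\E\mathbf Z=\Omega(q^{rsd})\cdot q^{-sd}=\Omega\bigl(n^{s(r-1)}\bigr).
\]
As $\mathbf Z\le q^M$, we can again fix an outcome in which (ii) holds and $\mathbf Z=\Omega(n^{s(r-1)})$. For each tuple counted by $\mathbf Z$, choosing $t$ points from each $B_i$ gives a copy of $K^{(r)}_{t,\ldots,t}$. By (a), the chosen points determine the flats, so these copies are distinct.
\end{proof}

\section{Random linearized polynomials}\label{sec:random}

We use one external result, a standard consequence of the Lang--Weil estimate. It is a special case of~\cite[Lemma 2.7]{BC18}, and is stated in this form in~\cite{JLY26}.

\begin{lemma}\label{lem:dichotomy}
For every $D$ there is a constant $T_0$ such that the following holds for all sufficiently large prime powers $q$. Consider at most $D$ polynomials over $\F_q$, of degree at most $D$, in $d\le D$ variables. Their common zero set in $\F_q^d$ has either fewer than $T_0$ points or at least $q/2$ points.
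\end{lemma}

A \emph{linearized polynomial of order at most $j$} on $\F_q^d$ is an $\F_q$-linear combination of the monomials $y_l^{p^e}$ with $1\le l\le d$ and $0\le e\le j$. Every such polynomial defines an $\F_p$-linear function. The next lemma is a multivariate form of the classical construction of subspace polynomials~\cite{Ore33}.

\begin{lemma}\label{lem:kernel}
Every $j$-dimensional $\F_p$-subspace $U\subseteq\F_q^d$ is the kernel of a map $\Phi\colon\F_q^d\to\F_q^d$ whose coordinates are linearized polynomials of order at most $j$.
\end{lemma}

\begin{proof}
We use induction on $j$, taking the identity map when $j=0$. For $j\ge1$, write $U=U'\oplus\F_pu$, and let $\Phi'$ be a map of order at most $j-1$ with kernel $U'$. Then $\Phi'(u)\ne0$. After composing $\Phi'$ with an invertible $\F_q$-linear map, we may assume that $\Phi'(u)=(1,0,\ldots,0)$. Define
\[
\Psi(z_1,\ldots,z_d)=(z_1^p-z_1,z_2,\ldots,z_d)
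\]
and $\Phi=\Psi\circ\Phi'$. The coordinates of $\Phi$ are linearized polynomials of order at most $j$. The kernel of $\Psi$ is $\F_p\Phi'(u)$. Since $\Phi'$ is $\F_p$-linear, the kernel of $\Phi$ is $U'+\F_pu=U$.
\end{proof}

\begin{proof}[Proof of \cref{prop:random}]
Set $J=M+rK$. If $V_i$ is free, let $\cP_i$ be the space of polynomials on $V_i$ of degree at most $J-1$. If $V_i$ is linear, let $\cP_i$ be the space of linearized polynomials on $V_i$ of order at most $J-1$. Let $\cP$ be the $\F_q$-span of the products $g_1(v_1)\cdots g_r(v_r)$ with $g_i\in\cP_i$. Choose $\f\in\cP$ uniformly at random.

Call $B\subseteq V_i$ \emph{independent} if $\rk B=|B|$. We claim that if $B$ is independent, $|B|\le J$, and $b\in B$, then some $g\in\cP_i$ equals $1$ at $b$ and vanishes on $B\setminus\{b\}$. If $V_i$ is free, take a product of $|B|-1$ affine functions, each vanishing at one point of $B\setminus\{b\}$ and equal to $1$ at $b$. If $V_i$ is linear, apply \cref{lem:kernel} to the $\F_p$-span of $B\setminus\{b\}$. This span does not contain $b$, so some coordinate of $\Phi$ is nonzero at $b$. A multiple of that coordinate has the required values.

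Now let $A_i\subseteq V_i$ be nonempty sets of rank at most $J$, and let $B_i\subseteq A_i$ be maximal independent subsets. The function $\f$ is $\F_p$-linear in its $i$th argument whenever $V_i$ is linear. Hence $\f$ vanishes on $\prod_iA_i$ if and only if it vanishes on $\prod_iB_i$. Multiplying the polynomials given by the claim, we see that the evaluation map
\[
\cP\longrightarrow\F_q^{B_1\times\cdots\times B_r}
\]
is surjective. It is also linear, so the values of $\f$ on $\prod_iB_i$ are independent and uniform. Therefore
\begin{equation}\label{eq:probability}
\Pr(\f\text{ vanishes on }A_1\times\cdots\times A_r)=q^{-\prod_i\rk A_i}.
\end{equation}
Since $M\le J$, this proves (i).

For (ii), it is enough to treat independent sets $A_j$ of size exactly $k_j$, because shrinking the sets $A_j$ can only add points $v$. Fix $i$ and such sets $A_j$ for $j\ne i$. Let $\mathbf N\subseteq V_i$ be the set of points $v$ counted in (ii). We have $k_j\le J$ and $\prod_{j\ne i}k_j=d_i$, so \eqref{eq:probability} gives
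\[
\E|\mathbf N|^J=\sum_{v_1,\ldots,v_J\in V_i}q^{-d_i\rk\{v_1,\ldots,v_J\}}.
\]
To specify a $J$-tuple of rank $e$, first choose the positions and values of $e$ independent entries. Each other entry then has at most $p^e$ possible values. Indeed, it lies in the $\F_p$-span of the chosen entries if $V_i$ is linear, and it repeats one of them if $V_i$ is free. Thus there are at most $2^Jp^{J^2}q^{d_ie}$ tuples of rank $e$, and
\[
\E|\mathbf N|^J\le(J+1)2^Jp^{J^2}=O(1).
\]

The set $\mathbf N$ is the common zero set of $d_i$ polynomials in $d_i$ variables, each of degree at most $p^J$. Let $T_0$ be the constant given by \cref{lem:dichotomy} for $D=\max\{K,p^J\}$. By that lemma and Markov's inequality,
\[
\Pr(|\mathbf N|\ge T_0)\le\Pr(|\mathbf N|\ge q/2)=O(q^{-J}).
\]
There are at most $q^{d_jk_j}=q^K$ choices for each $A_j$. By the union bound, (ii) fails with probability at most
\[
rq^{(r-1)K}\cdot O(q^{-J})=O(q^{-M-K}).
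\]
This is at most $q^{-M}$ for large $q$.
\end{proof}

\section{Concluding remarks}

The size of the set $A$ plays no role in the proof of \cref{prop:graph}, apart from the choice of $M$. For any fixed $a\ge s$, the same argument gives $\Theta(m^s)$ copies of $K_{a,t}$ with the side of size $a$ in $X$, in the same range of $n$. Here $T$ must also be large in terms of $a$.

One may also declare both spaces in that proof to be free. This gives the usual random algebraic graph with each vertex of $Y$ repeated $w$ times. It yields $\Theta(m^s)$ copies for $n\ge m^{s/k}$ whenever $w(k-1)<s<t\le wk$. That range is better than the one in \cref{thm:main} when $t$ is very close to $s$. For $t\ge2s-1$, however, it forces $k=1$, which is the trivial range $n\ge m^s$.

Our construction does not reach the balanced two-sided problem for $s\ge4$, and the reason is the presence of parallelograms. The points $y_1,y_2,y_3$ and $y_1-y_2+y_3$ of $H$ have the same common neighbors as the first three of them. More generally, $H$ contains sets of $s$ points of rank at most $1+\lceil\log_2s\rceil$, so the parameter $k$ can be at most logarithmic in $s$. The following question lies between \cref{thm:main} and the question of Pohoata, Tidor, and Yu.

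\begin{question}
Is there an absolute constant $C$ such that $\ex(m,m^C,K_{t,t},K_{s,T})=\Theta(m^s)$ for all $2\le s<t$ and all sufficiently large $T$?
\end{question}

\end{document}
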